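\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathbb J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fD}{\mathfrak D}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\ser}[1]{\{\!\{#1\}\!\}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\AH}{AH}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title{On the ramification filtration of Milnor $K$-groups of higher local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Let $K$ be an $n$-dimensional local field whose first residue field has characteristic $p$ and whose last residue field is finite. Class field theory provides a reciprocity map $\Theta\colon K_nK\to\Gal(K^{\rm ab}/K)$ on the Milnor $K$-group. For $n=1$ it takes the filtration by unit groups to the upper ramification filtration \cite[Ch.~XV]{S}. For $n\ge2$ there is a ramification theory with lower and upper numbering, based on an $(n-1)$-dimensional subfield of constants $E\subset K$. It is due to Zhukov \cite{Z} for $n=2$ and to Abrashkin \cite{A1,A2} in general.

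The main theorem of \cite{Z} identifies the corresponding filtration on the $K$-group when $n=2$ and $\operatorname{char}K=p$. The construction relies on purely inseparable extensions and on unique division by $p$, and neither is available in characteristic $0$. For that case Zhukov proposed to modify the Galois filtration so as to obtain a similar description \cite[17.4]{HLF}. We know of no earlier analogue of his theorem for $\operatorname{char}K=0$ or for $n\ge3$.

Here we obtain one in every dimension and in both characteristics, keeping the Zhukov--Abrashkin filtration. For $\alpha\in\Q^n$, $\alpha\ge0$, let $\Fil_\alpha K_nK$ be generated by the norms
\[
N_{lK/K}\{c_1,\dots,c_{n-1},u\},
\]
where $l/E$ is finite, $c_i\in l^*$, and $u$ is a unit of $lK$ with $v(u-1)\ge\alpha$. Then
\[
\Theta(\Fil_\alpha K_nK)=\Gal(L/K)^\alpha\quad\text{for every finite abelian }L/K .
\]
This is Theorem~1, which also covers the indices coming from $E$. Theorem~2 describes the behaviour under norms. For standard fields, Theorem~3 gives generators that are symbols of $K$ itself.

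These generators lead to a precise form of the Hasse--Arf theorem (Theorem~4). In characteristic $p$ we find all jumps, and they are unbounded. For a standard field over a $p$-adic field $k$, such as $k\ser t$, the filtration on $\Gal(K^{\rm ab}/K)$ terminates. If $k$ has ramification index $e$ and different $\fD_k$, the largest first coordinate of a jump is exactly
\[
v_k(\fD_k)+\Bigl\lceil\frac{2e}{p-1}\Bigr\rceil .
\]

The ramification groups are recalled in \S1. The main step is in \S2: wild ramification can be eliminated by a constant extension from which a prescribed prime element of $K_{n-1}E$ is a norm. Standard fields are treated in \S3 and \S4, and the theorems are assembled in \S5.

Several ingredients are borrowed. Frobenius lifts are used as in Neukirch's construction of the reciprocity map \cite{N}. Lemma~2.2, where no constant extension is needed, adapts classical one-dimensional arguments and is close to results of Kato \cite{K2} and Hyodo \cite{H}. The computation in 4.2 is modelled on the syntomic complex and on Kurihara's exponential map \cite{Kr}, where the constant $2e/(p-1)$ also appears. Jumps in exponent $p$ are described in \cite[\S2]{Z} for $n=2$. Wewers \cite{W} studies jumps of cyclic extensions when the constant field may be enlarged, and Ivanova \cite{Iv} estimates the orders of generators of $K_2^{\rm top}k\ser t$.

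\section*{\S0. Notation and preliminaries}

\subsection*{0.1. Notation}
\begin{itemize}
\item $F$ is the last residue field of $K$, and $\cR$ is the set of its Teichm\"uller representatives.
\item $v$ is the valuation of rank $n$, extended to $K^\alg$ and not renormalized in extensions. Its values lie in $\Q^n$, ordered lexicographically with the first coordinate $v_1$ dominant. A bar denotes the residue field for $v_1$.
\item $U_L^\alpha=\{u\in L\mid v(u)=0,\ v(u-1)\ge\alpha\}$ for $\alpha\ge0$. A unit is \emph{principal} if $v(u-1)>0$.
\item $\tilde L$ is the maximal purely unramified extension of $L$, obtained by enlarging the last residue field.
\item A \emph{character} is a continuous homomorphism from an absolute Galois group $G_L$ to $\Q/\Z$.
\end{itemize}

\subsection*{0.2. Constant subfields}
Let $E$ be an $(n-1)$-dimensional local field with local parameters $t_1,\dots,t_{n-1}$. As in \cite{A2}, $M=E\ser t$ is the $n$-dimensional local field of series $\sum c_jt^j$, $c_j\in E$, with local parameters $t_1,\dots,t_{n-1},t_n=t$. We have $\overline M=\overline E\ser t$, and $lM=l\ser t$ for finite $l/E$. By convention $F\ser t=F((t))$.

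For $n\ge2$ we call $E\subset K$ a \emph{constant subfield} if $K$ is a finite extension of such a field $M$ and is linearly disjoint from $E^\alg$ over $E$. For $n=2$ this includes the constant subfields of \cite{Z}. We fix $E$, a constant subfield of $E$, and so on down to dimension $1$. Coordinates are chosen so that the member of dimension $r$ has values in $\Q^r\times0$. If $K=M$, we call $K$ \emph{standard} and take the $v(t_i)$ as the basis of $\Q^n$.

For a finite extension $L/M$ put $\cL=LE^\alg$; the fields $\cK$ and $\cM$ are defined in the same way. The map $G_K\to G_E$ is onto, with kernel $G_\cK$.

We need the following form of elimination of wild ramification; cf.\ \cite[Theorem~1]{A2}. We deduce it from Epp's theorem \cite{E,Kh}: if $A\subset B$ are discrete valuation fields of residue characteristic $p$, and the largest perfect subfield of $\overline B$ is separable algebraic over $\overline A$, then a finite extension of $A$ makes the ramification index equal to $1$.

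\begin{stmt}{Proposition 0.2}
Every finite extension $\cL/\cM$ satisfies $(v\cL^*:v\cM^*)=[\cL:\cM]$.
\end{stmt}

\begin{proof}
For $M=F((t))$ this is classical. By induction on $n$ it suffices to prove $[\overline\cL:\overline\cM]=[\cL:\cM]$, and for this we may enlarge $\cL$. In characteristic $p$ the purely inseparable extensions of $\cM$ are the fields $\cM(t^{1/p^h})$. They satisfy the equality and have the same form as $\cM$. So, after enlarging $E$, we may assume that $\cL$ comes from a separable extension $L/M$.

Let $E'$ be the maximal $v_1$-unramified extension of $E(t_2^{1/p^\infty},\dots,t_{n-1}^{1/p^\infty})$. Then $E'$ and $E'M$ are henselian discrete valuation fields with residue fields $\overline E^\alg$ and $\overline\cM$. A $p^h$-th power in $\overline\cM$ involves only exponents of $t$ divisible by $p^h$. Hence the largest perfect subfield of $\overline\cM$ is $\overline E^\alg$. Taking characteristic polynomials shows the same for its finite extensions.

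Epp's theorem now gives a finite $l/E'$ with $e(lL/lM)=1$. Since $lL/lM$ is separable, $[\overline{lL}:\overline\cM]=[lL:lM]\ge[\cL:\cM]$.
\end{proof}

Thus $v\cL^*=\Q^{n-1}\oplus\Z v(\tau)$, where $\tau\in\cL$ has least positive value. We call $\tau$ a \emph{parameter} of $\cL$, and write $\ord\colon\cL^*\to\Z$ for the coefficient of $v(\tau)$.

A finite extension $l/E$ is \emph{sufficient for $L$} if $\tilde lL$ contains a parameter of $\cL$ and $[\tilde lL:\tilde lM]=[\cL:\cM]$. Such extensions exist. If $l$ is sufficient and $l\subset\tilde l'$, then $l'$ is sufficient. For sufficient $l$, comparison of indices gives
\begin{equation}\label{val}
v(lL)^*=v(l^*)\oplus\Z v(\tau).
\end{equation}

\subsection*{0.3. Class field theory}
(See \cite{K1,P,F} and \cite[\S\S5, 7, 10]{HLF}.) Write $\chi(x)$ for $\chi(\Theta x)$. Let $\deg\colon K_nK\to\Z$ send $\{x_1,\dots,x_n\}$ to the determinant of the $v(x_i)$ in the basis given by local parameters. We use the following facts, for $K$, $E$ and their finite extensions.
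\begin{enumerate}
\item[(C1)] For finite Galois $L/K$, $\Theta$ induces $K_nK/N_{L/K}K_nL\simeq\Gal(L/K)^{\rm ab}$.
\item[(C2)] For finite $L/K$ we have $\chi(N_{L/K}x)=\chi|_L(x)$.
\item[(C3)] $\Theta(x)$ acts on $\tilde K$ as the $\deg(x)$-th power of Frobenius.
\end{enumerate}
Principal units are divisible by integers prime to $p$. So only the $p$-primary part of a character can be non-zero on a symbol containing a principal unit. If the symbol also contains an element of $\cR$, every character kills it.

Theorems 1--3 use the finiteness of $F$ only through (C1)--(C3), the perfectness of $F$, and $G_F=\hat\Z$. Their proofs therefore apply to quasi-finite $F$ once (C1)--(C3) are granted.

\section*{\S1. Ramification groups}

\subsection*{1.1. Definitions}
(See \cite[\S\S1, 3]{Z}, \cite{A1} and \cite[\S3]{A2}.) Let $\cL/\cK$ be finite Galois with group $H$ and parameter $\tau$. For $\beta\ge0$ put
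\[
i(g)=v\Bigl(\frac{g\tau}\tau-1\Bigr),\quad
\Phi(\beta)=\sum_{g\in H}\min(\beta,i(g)),\quad
H^{\Phi(\beta)}=\{g\mid i(g)\ge\beta\}.
\]
The valuation ring of $\cL$ is generated by $\tau$ over that of $\cK$, and Herbrand's theorem holds. One obtains closed subgroups $G_K^\alpha=G_\cK^\alpha$ of $G_\cK=G_\cK^0$.

Put $\J_1=\{-1\}\cup\Q_{\ge0}$ and $\J_n=\J_{n-1}\sqcup\{\alpha\in\Q^n\mid\alpha\ge0\}$, with $\J_{n-1}$ as initial segment. For $n=1$ we take the classical upper filtration. For $\alpha\in\J_{n-1}$, the group $G_K^\alpha$ is the preimage of $G_E^\alpha$.

Let $L/K$ be finite Galois. Its constant subfield is $E_L=L\cap E^\alg$. Define $\Phi_{L/K}$ by the formula above on the last segment, and as $\Phi_{E_L/E}$ on $\J_{n-1}$. Then
\begin{equation}\label{sub}
G_L^\alpha=G_L\cap G_K^{\Phi_{L/K}(\alpha)}\qquad(\alpha\in\J_n).
\end{equation}
The image of $G_K^\alpha$ in $\Gal(L/K)$ is denoted by $\Gal(L/K)^\alpha$.

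Let $\chi$ be a character of $G_K$, and let $\cL/\cK$ be cut out by $\chi|_\cK$. The \emph{break} of $\chi$ is $\br\chi=\Phi(\max_{g\ne1}i(g))$, or $-\infty$ if $\cL=\cK$. For $\alpha\in\Q^n$, $\alpha\ge0$, we have $\chi(G_K^\alpha)=0$ if and only if $\alpha>\br\chi$. The break is unchanged by restriction to $lK$, for $l/E$ finite.

\subsection*{1.2. Two lemmas}
\begin{stmt}{Lemma 1.2.1}
Let $1\ne g\in H$, $i(g)>0$ and $y\in\cL^*$. Then $gy/y-1\equiv\ord(y)\,(g\tau/\tau-1)$ modulo elements of value $>i(g)$.
\end{stmt}

\begin{proof}
Any $z\in\cL$ is a sum $\sum_{h<|H|}z_h\tau^h$ with $z_h\in\cK$, whose non-zero terms have distinct values. Hence $v(gz-z)\ge v(z)+i(g)$. Now write $y=c\,\tau^{\ord y}(1+z)$ with $c\in E^\alg$ and $v(z)>0$.
\end{proof}

The residue of $g\tau/\tau$ is a homomorphism $H\to(F^\alg)^*$. So $i(g)>0$ whenever $g$ has $p$-power order.

\begin{stmt}{Lemma 1.2.2}
If $\br\chi>0$, then $\br\chi\in\Z[1/p]\,v(K^*)$.
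\end{stmt}

\begin{proof}
It suffices to treat each positive $i(g)$, $g\ne1$. Put $x=g\tau/\tau-1$ and let $s\in G_{\tilde K}$. The commutator of $s$ and $g$ is trivial on $E^\alg$ and on the cyclic extension of $K$ cut out by $\chi$, hence on $\cL$. Lemma~1.2.1 for $y=s\tau$ then shows that $sx/x$ is a principal unit. By the theory of tame extensions, the order of $v(x)$ modulo $v(K^*)$ is a power of $p$.
\end{proof}

\subsection*{1.3. Examples}
Let $K$ be standard. Denote by $\Lambda$ the set of positive elements of $\Z[1/p]^{n-1}\times\Z$, and write $t^\gamma=t_1^{\gamma_1}\cdots t_n^{\gamma_n}$.

\smallskip
1. \emph{If $\operatorname{char}K=p$, every $\gamma\in\Lambda$ with $\gamma_n\ne0$ is a break.}

Write $\gamma=p^r\delta$ with $p\nmid\delta_n$. The element $x=t^\delta\in\cK$ is purely inseparable over $K$, so the Witt vector $(x^{-1},0,\dots,0)$ of length $r+1$ defines a character of $G_K$. Over $\mathbb F_p((x))$ it defines a totally ramified extension of degree $p^{r+1}$ with last upper jump $p^r$. A prime $y$ of that extension has value $\delta/p^{r+1}$. So the degree over $\cK$ is still $p^{r+1}$, and $\ord y=\delta_n$. By Lemma~1.2.1, $i(g)=v(gy/y-1)$. The break is therefore $p^rv(x)=\gamma$.

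\smallskip
2. \emph{If $\operatorname{char}K=0$, $e=v_1(p)$, and $s$ is an integer with $0<s<pe/(p-1)$, then $(s/p^m,0,\dots,0,1)$ is a break for every $m\ge0$.}

Put $\gamma=(s,0,\dots,0,1)$ and let $y^p-y=t^{-\gamma}$. Since $v_1(py^{p-1})>0$, Hensel's lemma gives $p$ roots of this equation in $K(y)$, congruent to $y,y+1,\dots,y+p-1$. So $K(y)/K$ is cyclic. The element $y^{-1}$ is a parameter, $i(g)=\gamma/p$, and a faithful character has break $\gamma$.

The cyclic extension $\cK'=\cK(t^{1/p})$ has upper jump $\epsilon=pv(p)/(p-1)>\gamma$. Hence $G_\cK^\gamma$ is generated by $G_\cK^\epsilon$ and by $G_\cK^\gamma\cap G_{\cK'}=G_{\cK'}^{\gamma/p}$. With \eqref{sub}, this shows that the restriction of the character to $K(t^{1/p})$ has break $\gamma/p$. Repeat this $m$ times and identify $K(t^{1/p^m})$ with $K$.

\section*{\S2. Symbols with constant entries}

Linear disjointness gives $N_{lK/K}\{c,u\}=\{N_{l/E}c,u\}$ for $c\in K_{n-1}l$ and $u\in K^*$. Note also that $K_{n-1}E$ is generated by its elements of degree $1$.

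\begin{stmt}{Proposition 2.1}
Let $l_0/E$ be finite and let $c\in K_{n-1}E$ have degree $1$. There is a finite extension $l/E$ with last residue field $F$ such that $l_0\subset\tilde l$ and $c=N_{l/E}c'$ for some $c'\in K_{n-1}l$ of degree $1$.
\end{stmt}

\begin{proof}
The assertion on the degree follows from the others by (C2) and (C3).

In characteristic $p$ we have $[E^{1/p}:E]=p^{n-1}$, so
\[
p^{n-1}N_{E^{1/p}/E}\{x_1^{1/p},\dots,x_{n-1}^{1/p}\}=p^{n-1}\{x_1,\dots,x_{n-1}\}.
\]
Milnor $K$-groups in characteristic $p$ have no $p$-torsion \cite{Iz}, so this norm is onto. We may thus replace $E$ by any $E^{1/p^h}$. In either characteristic we may then assume that $l_0/E$ is Galois.

Choose $\sigma\in\Gal(\tilde l_0/E)$ lifting the image of $\Theta(c)$ in the abelianization. It acts on $\tilde E$ as Frobenius. So the closed subgroup that it generates is a complement to the finite group $\Gal(\tilde l_0/\tilde E)$. Its fixed field $l$ is finite over $E$, has last residue field $F$, and satisfies $\tilde l=\tilde l_0$.

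Let $l_1\subset\tilde l_0$ be a finite Galois extension of $E$ containing $l$. By (C1) some $c_1\in K_{n-1}l$ maps to $\sigma$ in the cyclic group $\Gal(l_1/l)$. By (C2), $c-N_{l/E}c_1$ has trivial image in $\Gal(l_1/E)^{\rm ab}$. It is therefore a norm from $l_1$, and hence from $l$.
\end{proof}

\begin{stmt}{Lemma 2.2}
Let $\chi$ cut out a cyclic extension $L/K$ of degree $q=[\cL:\cK]>1$. Suppose that $L$ contains a parameter $\tau$ and that $vL^*=vE^*\oplus\Z v(\tau)$.
\begin{enumerate}
\item If $\alpha>\br\chi$, then $U_K^\alpha\subset N_{L/K}L^*$.
\item There is $u\in U_K^{\br\chi}$ with $\chi\{c,u\}\ne0$ for all $c\in K_{n-1}E$ of degree $1$.
\end{enumerate}
\end{stmt}

\begin{proof}
Let $f$ be the minimal polynomial of $\tau$ over $K$, and put $\beta=\max_{g\ne1}i(g)$. If $v(x)=v(\tau)$, the ultrametric inequality gives
\begin{equation}\label{dist}
v\bigl(f(x)/f(0)\bigr)=\sum_gv(1-x/g\tau)=\Phi\bigl(\max_gv(1-x/g\tau)\bigr).
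\end{equation}
Such an $x$ has degree at least $q$ over $K$, since $v(\tau)$ has order $q$ modulo $vK^*$.

(1) Let $1\ne u\in U_K^\alpha$, and let $x$ be a root of $f+(u-1)f(0)$. Then $f(x)/f(0)=1-u$ has positive value, which forces $v(x)=v(\tau)$. By \eqref{dist}, $v(1-x/g\tau)>\beta$ for some $g$. Krasner's lemma gives $L\subset K(x)$. Hence $L=K(x)$ and $u=N_{L/K}(x/\tau)$.

(2) Choose $\sigma$ with $i(\sigma)=\beta$. Let $K'/K$ be purely unramified of degree $q$, with Frobenius $\phi$. Let $\Sigma\subset LK'$ be the fixed field of $\sigma\phi$. Then $[\Sigma:K]=q$, and $LK'/\Sigma$ is purely unramified with Frobenius $\sigma\phi$.

There is $x\in\Sigma$ with $x/\tau\in U_{LK'}^\beta$. For $\beta=0$ take any $x$ of value $v(\tau)$. For $\beta>0$ take $x=\sum_{h<q}(\sigma\phi)^h(\vartheta\tau)$, where $\vartheta\in K'$ has $v(\vartheta)\ge0$ and trace $1$ over $K$.

Let $f_1$ be the minimal polynomial of $x$ over $K$. The polynomial $f-f_1$ has degree less than $q$, so the non-zero terms of $f(x)=(f-f_1)(x)$ have distinct values. Hence $v(f(0)-f_1(0))\ge v(f(x))$. By \eqref{dist},
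\[
u=f_1(0)/f(0)=N_{\Sigma/K}x\,/\,N_{L/K}\tau\in U_K^{\Phi(\beta)} .
\]
The symbol $\{c,x\}\in K_n\Sigma$ has degree $1$. Now (C2) and (C3) give $\chi\{c,u\}=\chi|_\Sigma\{c,x\}=\chi(\sigma)\ne0$.
\end{proof}

\begin{stmt}{Proposition 2.3}
Let $\chi$ be any character of $G_K$, and let $c\in K_{n-1}E$ and $\alpha\ge0$.
\begin{enumerate}
\item If $\alpha>\br\chi$ and $u\in U_K^\alpha$, then $\chi\{c,u\}=0$.
\item If $\alpha=\br\chi$ and $\deg c=1$, there are a finite $l/E$ with last residue field $F$, an element $c'\in K_{n-1}l$ of norm $c$, and $u\in U_{lK}^\alpha$ with $\chi|_{lK}\{c',u\}\ne0$.
\item If $\br\chi=v(x)>0$ with $x\in K$, and $p\nmid\deg c$, then $\chi\{c,1-\theta x\}\ne0$ for some $\theta\in\cR$.
\end{enumerate}
\end{stmt}

\begin{proof}
In (1) we may also assume $\deg c=1$. Let $L$ be the field cut out by $\chi$. Proposition~2.1 gives $c=N_{l/E}c'$, where $\deg c'=1$, and $l$ has last residue field $F$ and is sufficient for $K$ and for $L$. The restriction of $\chi$ to $\tilde lK$ has order $q=[\cL:\cK]$.

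Subtract from $\chi|_{lK}$ a purely unramified character, so that the result $\chi'$ kills a lift of Frobenius. This changes neither the break nor the values on $\{c',u\}$ with $v(u)=0$, because these symbols have degree $0$. The character $\chi'$ has order $q$. Its field $L'$ satisfies $\tilde L'=\tilde lL$, so $L'$ has the value group \eqref{val}. Thus either $\chi'=0$ or Lemma~2.2 applies to $\chi'$ over $lK$. This gives (2). It also gives (1), since $\chi\{c,u\}=\chi'\{c',u\}$ for $u\in U_K^0$.

For (3), let $p^N$ kill the $p$-primary part of $\chi$. Some element of $\Z c+p^NK_{n-1}E$ has degree $1$, so we may assume $\deg c=1$. Take $l,c',u$ from (2). The field $l$ is algebraically closed in $lK$, so $lK$ has last residue field $F$. Hence $u=(1-\theta x)u'$ with $\theta\in\cR$ and $v(u'-1)>\br\chi$. By (1) over $lK$, we get $\chi\{c,1-\theta x\}=\chi|_{lK}\{c',u\}\ne0$.
\end{proof}

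\begin{stmt}{Proposition 2.4}
Let $\psi$ be a character of $G_E$, viewed also as a character of $G_K$. For finite $l/E$, $c\in K_{n-1}l$ and $u\in(lK)^*$ we have
\[
\psi(N_{lK/K}\{c,u\})=\ord(u)\,\psi(N_{l/E}c).
\]
\end{stmt}

\begin{proof}
By (C2) we may assume $l=E$, and by additivity $\deg c=1$. By Proposition~2.1 we may assume further that $E$ is sufficient for $K$ and that $\psi$ is purely unramified. Then $\deg\{c,u\}=\ord u$ by \eqref{val}, and (C3) applies.
\end{proof}

\section*{\S3. The symbols $b_\gamma(\theta)$ in a standard field}

In this section $K=E\ser t$, of either characteristic. Let $\gamma\in\Lambda$ and $\theta\in\cR$. If $\gamma\in\Z^n$, put
\[
b_\gamma(\theta)=\{t_1,\dots,t_{n-1},1-\theta t^\gamma\}.
\]
Otherwise let $p^m$ be the denominator of $\gamma$, choose $i<n$ with $p\nmid p^m\gamma_i$, and put
\[
b_\gamma(\theta)=\gamma_n\{t_1,\dots,\widehat{t_i},\dots,t_n,1-\theta t^{p^m\gamma}\}.
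\]

\begin{stmt}{Proposition 3.1}
Let $\chi$ be a character of $G_K$. If $\gamma>\br\chi$, then $\chi(b_\gamma(\theta))=0$ for all $\theta$. If $\br\chi>0$, then $\br\chi\in\Lambda$, and $\chi(b_{\br\chi}(\theta))\ne0$ for some $\theta$.
\end{stmt}

\begin{proof}
By Proposition~2.3(1), the unit in Proposition~2.3(2) has $v(u-1)=\br\chi$. So a positive break lies in $v\cK^*=\Q^{n-1}\times\Z$, and hence in $\Lambda$ by Lemma~1.2.2.

For $\gamma\in\Z^n$, apply parts (1) and (3) of Proposition~2.3. For $\gamma\notin\Z^n$ let $l=E(z)$, where $z^{p^m}=\prod_{h<n}t_h^{p^m\gamma_h}$. Then $[l:E]=(vl^*:vE^*)=p^m$. The symbol $c=\{t_1,\dots,\widehat{t_i},\dots,t_{n-1},z\}$ has degree $\pm p^m\gamma_i$, which is prime to $p$. The element $x=zt^{\gamma_n}$ has value $\gamma$. The relation $\{\theta x,1-\theta x\}=0$ replaces $z$ by $t^{-\gamma_n}$ in $\{c,1-\theta x\}$, up to a symbol killed by all characters. Taking the norm, we find
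\[
\chi|_{lK}\{c,1-\theta x\}=-\chi\bigl(b_\gamma(\theta^{p^m})\bigr).
\]
Now apply Proposition~2.3 over $lK$.
\end{proof}

The next lemma plays the role of \cite[Proposition~4.2]{Z}.

\begin{stmt}{Lemma 3.2}
Let $c'\in K_{n-2}E$, $c\in E^*$, $T\in K^*$ and $N\ge1$. If $v(cT^N)/N>\max(0,\br\chi)$, then $\chi\{c',T,1-cT^N\}=0$.
\end{stmt}

\begin{proof}
The element $1-cT^N$ is a product of norms of elements $1-zT\in E(z)K$ with $z^N=c$. We have $\{T,1-zT\}=-\{z,1-zT\}$. Apply (C2) and Proposition~2.3(1).
\end{proof}

\section*{\S4. Breaks in mixed characteristic}

Let $k/\Q_p$ be finite, with prime $\pi$ and ramification index $e$. In this section $K$ is the standard field with local parameters $t_1=\pi,t_2,\dots,t_n$, obtained from $k$ by iterating the construction of 0.2. Put
\[
a=\frac e{p-1},\qquad d=1+v_1(\fD_k)\ge e .
\]
A positive break depends only on the $p$-primary part of a character, so all characters here have $p$-power order.

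The exponential converges for $v_1(x)>a$. We also use the Artin--Hasse series
\[
\AH(x)=\exp\sum_{h\ge0}\frac{x^{p^h}}{p^h}=\prod_{p\nmid\nu}(1-x^\nu)^{-\mu(\nu)/\nu}
\]
and the inequality
\begin{equation}\label{ineq}
p^hw-2he\ge w\qquad(w\ge2a,\ h\ge0),
\end{equation}
which is strict if $w>2a$ and $h\ge1$. A unit $u$ with $v_1(u-1)$ large is a $p^N$-th power for large $N$. So all sums of character values below are finite.

\subsection*{4.1. Non-integral breaks}
\begin{stmt}{Proposition 4.1}
If $\gamma=\br\chi$ has denominator $p^m>1$, then $p^m\gamma_1<e+2a$.
\end{stmt}

\begin{proof}
Suppose that $s=p^m\gamma_1\ge e+2a$. Then $s-e>s/p$. Put $j=\gamma_n$, write $t^{p^m\gamma}=\pi^sz$, and set
\[
\xi(u)=\chi\{t_1,\dots,\widehat{t_i},\dots,t_{n-1},t^j,u\}.
\]
By Proposition~3.1, $\xi(1-y)\ne0$ for some $y=\theta\pi^sz$.

Let $r\ge0$, and let $c\in k$ satisfy $v_1(c)\ge s-e$. Then $cz^{p^r}$ is a constant times $T^{p^{m-1}}$, where $T=t^{jp^{r+1}}$. Moreover $v_1(c)/p^{m-1}>\gamma_1$. Lemma~3.2, applied to each factor of $\AH$, gives $p^{r+1}\xi(\AH(cz^{p^r}))=0$. That is,
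\[
\sum_{h\ge0}p^{r+h+1}\xi\bigl(\exp(p^{-2h}c^{p^h}z^{p^{r+h}})\bigr)=0 .
\]
By \eqref{ineq}, $v_1(p^{-2h}c^{p^h})\ge s-e$. Since $p^{r+1}\xi=0$ for large $r$, descending induction on $r$ shows that $p^{r+1}\xi(\exp(cz^{p^r}))=0$ for all such $r$ and $c$.

We have $\AH(y)=\prod_r\exp(c_rz^{p^r})^{p^{r+1}}$, where $c_r=p^{-2r-1}(\theta\pi^s)^{p^r}$ satisfies $v_1(c_r)\ge s-e$. Hence $\xi(\AH(y))=0$. For $\nu>1$ prime to $p$, Lemma~3.2 with $T=t^{\nu j}$ and $N=p^m$ gives $\xi(1-y^\nu)=0$. The product formula for $\AH$ now yields $\xi(1-y)=0$, a contradiction.
\end{proof}

\subsection*{4.2. Integral breaks}
\begin{stmt}{Proposition 4.2}
If $\gamma=\br\chi\in\Z^n$, then $\gamma_1<d+2a$.
\end{stmt}

\begin{proof}
A tame extension of $k$, followed by renormalization of $v_1$, multiplies $\gamma_1$, $d$ and $a$ by the same number. So we may assume that $k$ contains a primitive $p^\nu$-th root of unity $\zeta$, $\nu\ge1$, such that $k(\zeta^{1/p})/k$ is ramified.

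Suppose that $\gamma_1\ge d+2a$, and write $t^\gamma=\pi^{\gamma_1}z$. For $v_1(x)>a$ put
\[
\xi(x)=\chi\{t_2,\dots,t_{n-1},z,\exp x\},\qquad
\eta(x)=\chi\{t_2,\dots,t_{n-1},\pi,\exp x\}.
\]
By Propositions 2.3(1) and 3.1, $\eta(\pi^{\gamma_1}\cO_kz)\ne0$. We shall prove the opposite.

\smallskip
\emph{Step 1: for large $r$, $\eta(cz^{p^r})=0$ whenever $c\in k$ and $v_1(c)\ge d+2a$.}

Let $K'$ be the union of the fields $K^{(r)}=K(t_2^{1/p^r},\dots,t_n^{1/p^r})$. It is a henselian discrete valuation field with prime $\pi$ and perfect residue field; for $K_2$ of such fields cf.\ \cite{Kn}. By the Merkurjev--Suslin theorem, $K_2K'/p$ is the $p$-torsion of the Brauer group of $K'$. This group equals $H^1(\overline{K'},\Z/p)$, and is split by the ramified extension $K'(\zeta^{1/p})$. Hence $K_2K'=\{\zeta,K'^*\}+pK_2K'$, and $p^\nu K_2K'$ is $p$-divisible.

The different of $\Q_p(\zeta)$ has value $\nu e-a<d$. So $v_1(c)>\nu e+a$, and $\exp(cz)$ is a $p^\nu$-th power. Therefore $\{\pi,\exp(cz)\}$ is divisible by the order of $\chi$ in $K_2K^{(r)}$ for all large $r$. The $c$ in question form a finitely generated $\Z_p$-module, so the bound on $r$ is uniform. Finally apply the $k$-isomorphism $K^{(r)}\to K$, $t_i^{1/p^r}\mapsto t_i$ for $i\ge2$, which sends $z$ to $z^{p^r}$.

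\smallskip
\emph{Step 2: the maps $R_r$.}

Let $A=W(F)[[X]]$, and let $P\in A$ be the Eisenstein polynomial of $\pi$. Let $\varphi$ be the Frobenius of $A$ with $\varphi X=X^p$, and put $D=X\,d/dX$. Then $v_1(DP(\pi))=d$.

In $A[1/X]/(P^2)$ consider the subring $B=A+APX^{-e}$. The element $PX^{-e}$ has square zero, and $P-X^e$ is $p$ times a unit of $A$. Hence $p\in X^eB^*$. For $f\in X^NB$, both $f(\pi)$ and $Df(\pi)$ lie in $\pi^N\cO_k$. So for $N>a$ and $r\ge0$ we can define an additive map on $X^NB$ by
\[
R_r(f)=p^r\xi\bigl(f(\pi)z^{p^r}\bigr)+\eta\bigl(Df(\pi)z^{p^r}\bigr).
\]
We claim that
\begin{equation}\label{rel}
\sum_{h\ge0}R_{r+h}(p^{-2h}\varphi^hf)=0\qquad\text{for }f\in X^iA,\ i\ge2a .
\end{equation}
The terms are defined by \eqref{ineq}. By additivity and continuity it suffices to take $f=\theta X^i$. With $y=\theta\pi^iz^{p^r}$, the sum is then
\[
\sum_h(p^r\xi+i\eta)(y^{p^h}/p^h)=\chi\{t_2,\dots,t_{n-1},y,\AH(y)\}.
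\]
This vanishes by the product formula for $\AH$, since $j\{y,1-y^j\}=0$ for all $j\ge1$.

\smallskip
\emph{Step 3: $R_r(X^NB)=0$ for all $r\ge0$ and $N\ge e+2a$.}

This holds for large $N$. Assume it for $N+1$. For $f\in X^NA$, the terms of \eqref{rel} with $h\ge1$ vanish by the strict form of \eqref{ineq}. So $R_r(X^NA)=0$, and
\begin{equation}\label{img}
R_r(X^NB)=R_r(X^{N-e}PA)=\eta(\pi^{N-e+d}\cO_kz^{p^r}).
\end{equation}
By Step 1 this is zero for large $r$.

Every element of $X^NB$ is represented by some $f\in X^{N-e}(p,X^e)A$. Then $\varphi^hf\in X^{p^h(N-e)}(p,X^e)A$, so
\[
p^{-2h}\varphi^hf\in X^{p^h(N-e)+e-2he}B\subset X^NB
\]
by \eqref{ineq}. Now \eqref{rel} and descending induction on $r$ complete Step 3.

Taking $r=0$ and $N=\gamma_1+e-d$ in \eqref{img} gives the required contradiction.
\end{proof}

\subsection*{4.3. Construction of characters}
\begin{stmt}{Proposition 4.3}
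For every integer $w$ with $0<w<d+2a$, there is a character of $G_K$ with break $(w,0,\dots,0,1)$.
\end{stmt}

\begin{proof}
By Example 2 of 1.3 we may assume $w\ge e+a$. We may also assume $n=2$. Indeed, under $k\ser{t_n}\subset K$ a parameter remains a parameter, so the numbers $i(g)$ are preserved.

\smallskip
\emph{Step 1: a Kummer character of a $p$-adic field.}

Let $\zeta$ be a primitive $p^r$-th root of unity, with $r$ large. Let $\pi_0$ be a prime of $k(\zeta)$, and put $l=k(\zeta,\varpi)$, where $\varpi^{p^r}+\pi_0\varpi+\pi_0=0$. Put $\delta=v_1(\fD_{l/\Q_p(\zeta)})$. The value of the different of $k(\zeta)/\Q_p(\zeta)$ tends to $0$ as $r\to\infty$ \cite[\S3.2]{T}, and $l/k(\zeta)$ has different $(\pi_0)$. So $\delta\to0$. Also $v_1(\fD_l)=re-a+\delta$.

Write $\kappa_x$ for the Kummer character of $x^{1/p^r}$, with $\zeta$ identified with $p^{-r}\in\Q/\Z$. Let $\psi=\kappa_\pi$, a character of $G_l$. We have $\pi=\varpi^{e'}\varepsilon$ with $\varepsilon$ a unit and $p^r\mid e'$, so $\psi=\kappa_\varepsilon$. Choose polynomials $g,h$ over the integers of the maximal unramified subfield of $l$ with $g(\varpi)=\varepsilon$ and $h(\varpi)=\zeta$. Sen's formula (\cite{Sen}; see \cite[9.2]{HLF}) states that
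\[
\psi(u)=\pm p^{-2r}\operatorname{Tr}_{l/\Q_p}
\Bigl(\frac{\zeta\,g'(\varpi)}{\varepsilon\,h'(\varpi)}\log u\Bigr)\bmod\Z_p
\qquad\text{if }v_1(u-1)>2a .
\]

The constant terms of $h(X)-\zeta$ and $X^{e'}g(X)-\pi$ are primes in the maximal unramified subextensions of $l/\Q_p(\zeta)$ and $l/k$ respectively. By Weierstrass preparation, each is a unit times the corresponding minimal polynomial of $\varpi$. Therefore $v_1(h'(\varpi))=\delta$ and
\[
v_1\bigl(e'/\varpi+g'(\varpi)/\varepsilon\bigr)=v_1(\fD_{l/k})-1=re-a+\delta-d .
\]
For large $r$ the term $e'/\varpi$ has larger value than this. So the coefficient of $\log u$ has value $re-a-d$.

Put $\beta=d+2a-\delta-v_1(\varpi)$, and take $r$ so large that $\beta>\max(w,2a)$. By the definition of the different, $\psi$ kills all $u$ with $v_1(u-1)>\beta$, but not all $u$ with $v_1(u-1)=\beta$. Choose $b\in l$ with $v_1(b)=\beta-w>0$ and $\psi(1-\pi^wb)\ne0$.

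\smallskip
\emph{Step 2: a residue formula.}

For $y\in K_2(l(t))$, viewed in $K_2(lK)$, we have
\[
\psi(y)=\sum_Q\psi\bigl(N_{l(Q)/l}\,\partial_Qy\bigr).
\]
Here $Q$ runs over the closed points of the disc $v_1(t)>0$, and $\partial_Q$ is the tame symbol, normalized so that $\{c,t\}$ has tame symbol $c$ at $0$. Indeed, by Milnor's exact sequence, $K_2(l(t))$ is generated by $K_2l$ and the norms of the symbols $\{c,t-t(Q)\}$, where $Q\in\mathbb A^1_l$ and $c\in l(Q)^*$. For these generators the formula is Proposition~2.4, because $\ord(t-t(Q))$ is $1$ inside the disc and $0$ outside.

Put $x=1-b/t$, and let $c\in k^*$, $v_1(c)>0$. The formula gives
\begin{equation}\label{res}
\psi\{1-ct^j,x\}=\begin{cases}\psi(1-cb^j),&j>0,\\0,&j\le0.\end{cases}
\end{equation}
In the first case only the points $0$ and $b$ contribute. In the second, all zeros and poles of both entries lie in the disc, and Weil reciprocity applies.

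\smallskip
\emph{Step 3: corestriction.}

Let $\chi$ be the corestriction of $\kappa_x$ from $lK$ to $K$. In characteristic $0$ the reciprocity pairing is the cup product followed by an invariant map that commutes with corestriction \cite{K1}. Hence
\[
\chi\{\pi,u\}=\kappa_x\{\pi,u\}=\pm\psi\{u,x\}\qquad(u\in K^*).
\]
By \eqref{res}, $\chi(b_{(w,1)}(1))\ne0$, while $\chi$ kills $b_\gamma(\theta)$ for all $\gamma\in\Z^2$ with $\gamma>(w,1)$. By Proposition~3.1, $\br\chi$ either equals $(w,1)$ or is larger and non-integral. In the latter case Proposition~4.1 would give $w<(e+2a)/p<e+a$, contrary to our assumption.
\end{proof}

\section*{\S5. The filtration on $K_nK$ and the reciprocity map}

\subsection*{5.1. Definition}
Now $K$ is arbitrary, with constant subfields as in 0.2. For $n=1$ we use the unit filtration, with $\Fil_{-1}K^*=K^*$. For $n\ge2$ put
\[
\mathcal T=\bigoplus_{l/E\text{ finite}}K_{n-1}l\otimes(lK)^* .
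\]
Define $\rho\colon\mathcal T\to K_nK$ and $\partial\colon\mathcal T\to K_{n-1}E$ by
\[
\rho(c\otimes u)=N_{lK/K}\{c,u\},\qquad\partial(c\otimes u)=\ord(u)\,N_{l/E}c .
\]
The map $\partial$ is onto, by Proposition~2.1 and \eqref{val}. Put
\[
\Fil_\alpha K_nK=
\begin{cases}
\sum_lN_{lK/K}\{K_{n-1}l,\ U_{lK}^\alpha\},&\alpha\in\Q^n,\ \alpha\ge0,\\[2pt]
\rho\bigl(\partial^{-1}\Fil_\alpha K_{n-1}E\bigr),&\alpha\in\J_{n-1}.
\end{cases}
\]
This is a decreasing filtration, defined without any topology. For a subgroup $A\subset K_nK$, let $\Cl A$ be the common kernel of the characters that kill $A$. It is the closure of $A$ in the norm topology.

\subsection*{5.2. Main theorems}
\begin{stmt}{Theorem 1}
Let $K$ be an $n$-dimensional local field as above, of characteristic $0$ or $p$. For every finite abelian extension $L/K$ and every $\alpha\in\J_n$, the reciprocity map takes $\Fil_\alpha K_nK$ onto $\Gal(L/K)^\alpha$.
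\end{stmt}

\begin{proof}
We must show that a character $\chi$ kills $\Fil_\alpha K_nK$ if and only if it kills $G_K^\alpha$. For $n=1$ this is classical. For $n\ge2$ and $\alpha\in\Q^n$, both conditions mean $\alpha>\br\chi$, by (C2) and parts (1) and (2) of Proposition~2.3.

Let $\alpha\in\J_{n-1}$. By the case of the index $(0,\dots,0)$, either condition implies that $\chi$ kills $G_\cK$. So $\chi$ comes from a character $\psi$ of $G_E$. Proposition~2.4 says that $\chi\circ\rho=\psi\circ\partial$. Since $\partial$ is onto, $\chi$ kills $\Fil_\alpha K_nK$ exactly when $\psi$ kills $\Fil_\alpha K_{n-1}E$. By induction on $n$, this means that $\psi$ kills $G_E^\alpha$.
\end{proof}

\begin{stmt}{Theorem 2}
Let $L/K$ be finite abelian, $\alpha\in\J_n$ and $\beta=\Phi_{L/K}(\alpha)$. Then
\[
\Cl N_{L/K}\Fil_\alpha K_nL=(\Cl\Fil_\beta K_nK)\cap N_{L/K}K_nL ,
\]
and this group has index $|\Gal(L/K)^\beta|$ in $\Cl\Fil_\beta K_nK$.
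\end{stmt}

\begin{proof}
By Theorem~1 for $L$ and by \eqref{sub}, a character $\chi$ kills the left side if and only if it kills $G_L\cap G_K^\beta$. Every character of $\Gal(L/K)^\beta$ extends to $\Gal(L/K)$. So this happens exactly when $\chi=\chi'+\chi''$ with $\chi'(G_L)=0$ and $\chi''(G_K^\beta)=0$. By (C1) and Theorem~1, the common kernel of these sums is the right side. Theorem~1 also gives the index.
\end{proof}

\begin{stmt}{Theorem 3}
Let $K$ be standard and $\alpha\in\Q^n$, $\alpha>0$. Then $\Cl\Fil_\alpha K_nK$ is the closure of the subgroup generated by the $b_\gamma(\theta)$ with $\gamma\in\Lambda$, $\gamma\ge\alpha$ and $\theta\in\cR$.
\end{stmt}

\begin{proof}
By Proposition~3.1, a character $\chi$ kills these symbols if and only if $\br\chi<\alpha$. Apply Theorem~1.
\end{proof}

By a \emph{jump} of $K^{\rm ab}/K$ we mean a positive upper jump in $\Q^n$ of a finite abelian extension, that is, a positive break of a character.

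\begin{stmt}{Theorem 4}
If $K$ is standard of characteristic $p$, the jumps of $K^{\rm ab}/K$ are exactly the $\gamma\in\Lambda$ with $\gamma_n\ne0$.

Let $K$ be as in \S4, with $n\ge2$, and let $W$ be the set of positive first coordinates of jumps. Then $W\subset\Z[1/p]$, and the following hold.
\begin{enumerate}
\item The largest element of $W$ is $v_k(\fD_k)+\lceil2e/(p-1)\rceil$, and every smaller positive integer lies in $W$.
\item Let $m\ge1$, and let $s>0$ be prime to $p$. Then $s/p^m\in W$ if $s<\frac{pe}{p-1}$, and $s/p^m\notin W$ if $s\ge\frac{(p+1)e}{p-1}$.
\end{enumerate}
\end{stmt}

\begin{proof}
All jumps lie in $\Lambda$ by Proposition~3.1. In characteristic $p$, those with $\gamma_n\ne0$ occur by Example~1 of 1.3. If $\gamma_n=0$, then $b_\gamma(\theta)$ is zero or comes from $K_nE$. The latter group is $p$-divisible, since $\{x_1,\dots,x_n\}=pN_{E^{1/p}/E}\{x_1^{1/p},\dots,x_n^{1/p}\}$ by the argument of Proposition~2.1. So every character kills $b_\gamma(\theta)$, and $\gamma$ is not a jump.

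In characteristic $0$, part (2) follows from Example~2 of 1.3 and Proposition~4.1. The number in (1) is the largest integer below $d+2a$. It exceeds $(e+2a)/p$, which bounds the first coordinate of any non-integral jump. So (1) follows from Propositions 4.2 and 4.3.
\end{proof}

For $k=\Q_p$ with $p$ odd, this gives $W=\{1,p^{-1},p^{-2},\dots\}$. For $k=\Q_2$ one must add $2$. For general $k$ the list of jumps is not complete. We have not decided the fractions with $\frac{pe}{p-1}\le s<\frac{(p+1)e}{p-1}$, nor found all possibilities for the other coordinates.

\subsection*{5.3. The two-dimensional case}
We finish by comparing with \cite{Z}. Let $n=2$ and $k=E$.

In \cite{Z} the coordinates are written in the opposite order, and only pairs with $\alpha_1>0$ are used. The formula for $\Phi$ there omits the $g$ with $i(g)_1=0$. These contribute only when the separable part of the residue extension is wildly ramified. Herbrand's theorem requires them, and we keep them, following \cite{A1}.

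Let $K$ be standard of characteristic $p$. Write $\gamma=p^{r-v_p(j)}(i,j)$ with $r\ge0$, $i>0$, $j\ne0$ and $p\nmid\gcd(i,j)$. Up to a $p$-adic unit and a change of $\theta$, the symbol $b_\gamma(\theta)$ is $p^r\{\pi,1+\theta\pi^it^j\}$ if $p\nmid j$, and $p^r\{t,1+\theta\pi^it^j\}$ otherwise. Theorem~3 thus recovers the generators of Zhukov's groups $S_\alpha$ \cite[Proposition~4.1]{Z}.

Zhukov's groups with indices $(\mathbf i,w)$ and $(\mathbf c,\infty)$ are closures of unions of groups $G_K^\alpha$, so Theorem~1 covers them. For his indices $0$ and $(\mathbf c,i)$, one first passes to a $v_1$-unramified extension so that $K^\ur\cap k^\alg=k^\ur$. His group is then $I\cap G_K^i$, where $I=G_{K^\ur}$ and $i\in\Q_{\ge0}$. Let $\lambda\colon K_2K\to\overline K^*$ be the tame symbol.

\begin{stmt}{Proposition 5.3}
Suppose that $K^\ur\cap k^\alg=k^\ur$. In either characteristic, $\Fil_iK_2K\cap\ker\lambda$ and $I\cap G_K^i$ have the same image in $\Gal(L/K)$ for every finite abelian $L/K$.
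\end{stmt}

\begin{proof}
By Theorem~1, a character killing either group kills all $G_K^\alpha$ with $\alpha_1>0$. So it factors through $\Gal(K^\ur k^{\rm sep}/K)=G_{\overline K}\times_{G_F}G_k$. As $G_F=\hat\Z$, it is the sum of an unramified character and a character of $G_k$. Unramified characters kill both groups, since their reciprocity pairing factors through $\lambda$ \cite{K1}. By Proposition~2.4, it remains to write each $c\in U_k^i$ as $\partial x$ with $\lambda\rho(x)=1$.

Choose any $x$ with $\partial x=c$. Then $\lambda\rho(x)$ is a unit, by Proposition~2.4 and (C3). By Proposition~2.1 there is a totally ramified $l/k$ sufficient for $K$; let $\pi_l$ be its prime. The hypothesis implies that $\overline{lK}/\overline K$ is purely inseparable, so its norm is onto on units. We can therefore correct $x$ by an element $\pi_l\otimes u$ with $v(u)=0$.
\end{proof}

\end{document}
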